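\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\wt{\operatorname{wt}}
\newcommand\tB{\widetilde{B}}

\title{Partial waves of the hypergeometric amplitude in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hypergeometric amplitude of Cheung and Remmen deforms the Veneziano amplitude by a parameter $r$. It is called ghost-free in spacetime dimension $D$ if all of its residues have nonnegative Gegenbauer coefficients. No analogue of the no-ghost theorem is known for this family, and its ghost-free region has been determined only in part. In this paper, we give a lattice path formula for every partial wave coefficient in five dimensions. For external mass squared $m^2\le0$, the formula shows that the amplitude is ghost-free in five dimensions if and only if $2r+1+m^2\ge0$. In particular, the massless amplitude at the endpoint $r=-1/2$ has critical dimension exactly five. We also find the full ghost-free mass range of the Veneziano amplitude in four and five dimensions.
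\end{abstract}

\maketitle

\section{Introduction}

The unitarity of tree-level scattering amplitudes leads to positivity problems for classical orthogonal polynomials. The residue of a four-point amplitude at a pole is a polynomial in the cosine of the scattering angle. Its Gegenbauer coefficients, called \emph{partial wave coefficients}, are sums of squares of couplings in a unitary theory, and a negative coefficient signals a ghost. For the Veneziano amplitude \cite{Veneziano}, the residues are polynomials with equally spaced zeros. Their positivity follows from the no-ghost theorem of Brower \cite{Brower} and Goddard and Thorn \cite{GT}, but it is hard to see from the polynomials themselves.

Cheung and Remmen \cite{CR} found a deformation of the Veneziano amplitude that keeps its spectrum, its crossing symmetry and its polynomial residues. This \emph{hypergeometric amplitude} depends on a real parameter $r$ and on the external mass squared $m^2$, and it is the Veneziano amplitude when $r=0$. It also occurs among the solutions of the bootstrap problem studied in \cite{CHR}. Since no string construction is available for general $r$, its positivity has to be decided from the residues alone. The problem is to determine the triples $(r,m^2,D)$ for which it is ghost-free, where $D$ is the spacetime dimension.

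The closest earlier results are the following.
\begin{itemize}
\item For $r=0$, the no-ghost theorem covers $m^2=-1$, $D\le26$, and its superstring version covers $m^2=0$, $D\le10$. Arkani-Hamed, Eberhardt, Huang, and Mizera \cite{AEHM} gave direct proofs for $D\le10$ and $D\le6$, respectively. Mansfield \cite{Mansfield} extended the second proof to $D\le10$. Other masses were studied by Figueroa and Tourkine \cite{FT}, largely numerically.
\item For general $r$, the partial waves were computed and tested in \cite{CR,Rigatos,Wang}. Mansfield and Spradlin \cite{MS} excluded one region of the parameter space, and proved positivity in another by extending the contour integral method of \cite{AEHM}.
\end{itemize}

In this paper, we solve the problem in five dimensions for all $m^2\le0$: the amplitude is ghost-free if and only if $2r+1+m^2\ge0$ (Corollary~\ref{cor:classification}). For $m^2=0$, this criterion fails in every dimension $D>5$. Hence the massless amplitude with $r=-1/2$ has critical dimension exactly five (Corollary~\ref{cor:critical}). We also prove that, below the threshold $m^2=1/3$, the Veneziano amplitude is ghost-free in four or five dimensions if and only if $m^2\ge-1$ (Corollary~\ref{cor:Veneziano}).

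These results come from a lattice path formula for the five-dimensional partial waves (Theorem~\ref{thm:formula}). We write the residue at level $n$ as a tridiagonal determinant whose entries depend on $n$, and expand it about the tridiagonal determinant of the Chebyshev polynomials. For $m^2=0$, the off-diagonal corrections are the squares $(n/2-k)^2$, so the expansion has no signs.

We do not determine the whole ghost-free region. In particular, our results leave open the exact threshold for $r$ when $m^2>0$, and when $m^2=0$ and $6\le D\le 9$.

\begin{remark}
Our method differs from that of \cite{AEHM,MS}. Termwise positivity in their contour integral rests on the nonnegativity of the Taylor coefficients of series of the form
\[
(1-z)^{-g}\left(\frac{-z}{\log(1-z)}\right)^{(D-2)/2}.
\]
The coefficient of $z$ is $g-(D-2)/4$. The massless endpoint corresponds to $g=1/2$, so this condition fails there for $D>4$. The determinant that we use is due to Sylvester \cite{Sylvester}; see also Kac \cite{Kac}. The idea of proving positivity of connection coefficients by comparing two three-term recurrences goes back to Askey \cite{Askey71} and Szwarc \cite{Szwarc}.
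\end{remark}

Section~\ref{sec:prelim} defines the amplitude, collects the facts about Gegenbauer polynomials that we need, and derives two necessary conditions. Section~\ref{sec:formula} states the path formula and its consequences. Section~\ref{sec:proof} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and state the problem precisely.

We write $(a)_n=a(a+1)\cdots(a+n-1)$. For $\nu>0$, the \emph{Gegenbauer polynomials} $C^\nu_\ell(x)$ are defined by
\[
\sum_{\ell\ge0}C^\nu_\ell(x)z^\ell=(1-2xz+z^2)^{-\nu},
\]
and we set $C^\nu_{-1}=0$. We use the following classical identities; see \cite[Chapters 6 and 7]{AAR}:
\begin{align}
2(\ell+\nu)\,xC^\nu_\ell(x)&=(\ell+1)C^\nu_{\ell+1}(x)+(\ell+2\nu-1)C^\nu_{\ell-1}(x),\label{eq:rec}\\
\frac{d}{dx}C^\nu_\ell(x)&=2\nu\,C^{\nu+1}_{\ell-1}(x),\label{eq:der}\\
C^\mu_\ell(x)&=\sum_{k=0}^{\lfloor \ell/2\rfloor}
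\frac{(\mu-\nu)_k(\mu)_{\ell-k}(\ell-2k+\nu)}{k!\,(\nu)_{\ell-k+1}}\,C^\nu_{\ell-2k}(x).\label{eq:conn}
\end{align}
The polynomials $U_\ell=C^1_\ell$ are the Chebyshev polynomials of the second kind. They satisfy $U_{\ell+1}=2xU_\ell-U_{\ell-1}$ and the Clebsch--Gordan rule
\begin{equation}\label{eq:CG}
U_\ell U_j=U_{|\ell-j|}+U_{|\ell-j|+2}+\cdots+U_{\ell+j}.
\end{equation}

\begin{definition}
Let $D>3$ be real. A polynomial is \emph{$D$-positive} if it is a linear combination of the polynomials $C^{(D-3)/2}_\ell$ with nonnegative coefficients.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $f$ be a $D$-positive polynomial.
\begin{enumerate}
\item If $a,b\ge0$, then $(ax+b)f$ is $D$-positive.
\item If $3<D'\le D$, then $f$ is $D'$-positive.
\item For every $i\ge1$, the derivative $f^{(i)}$ is $(D+2)$-positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:rec}, and part (2) follows from \eqref{eq:conn} with $\mu\ge\nu$. By \eqref{eq:der}, the polynomial $f^{(i)}$ is $(D+2i)$-positive, so part (3) follows from part (2).
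\end{proof}

Throughout the paper, $r$ is a real number that is not a negative integer, and $m^2$ is a real number less than $1/3$. The \emph{hypergeometric amplitude} \cite{CR} is the meromorphic continuation of
\[
A(s,t)=\sum_{n\ge0}\frac{1}{n+m^2-s}\cdot\frac{(t-m^2+r+1)_n}{(r+1)_n}.
\]
The cosine $x$ of the scattering angle is given by $t=(s-4m^2)(x-1)/2$. The assumption $m^2<1/3$ says that every pole $s=n+m^2$ with $n\ge1$ lies above the threshold $s=4m^2$.

\begin{definition}
The \emph{residue at level $n$} is the polynomial
\[
R_n(x)=\frac{1}{(r+1)_n}\prod_{j=1}^n\left(\frac{(n-3m^2)(x-1)}{2}-m^2+r+j\right).
\]
The amplitude is \emph{ghost-free in dimension $D$} if $R_n$ is $D$-positive for every $n\ge0$. The supremum of all such $D$ is its \emph{critical dimension}.
\end{definition}

\begin{problem}[\cite{CR,MS}]\label{prob}
For which $(r,m^2,D)$ is the hypergeometric amplitude ghost-free?
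\end{problem}

It is convenient to replace $r$ by
\[
\sigma=2r+1+m^2.
\]
Let
\[
F_n(y)=\prod_{j=1}^n(y+2j-n-1)
\]
be the monic polynomial with zeros $n-1,n-3,\dots,1-n$. Doubling each factor of $R_n$ gives
\begin{equation}\label{eq:RF}
2^n(r+1)_nR_n(x)=F_n\bigl((n-3m^2)x+\sigma\bigr).
\end{equation}
Note that $\sigma\ge0$ implies $r>-2/3$, and hence $(r+1)_n>0$ for all $n$.

The first two levels give the following necessary conditions.

\begin{lemma}\label{lem:necessary}
If the amplitude is ghost-free in dimension $D$, then
\begin{equation}\label{eq:necessary}
\sigma\ge0\qquad\text{and}\qquad \sigma^2+\frac{(2-3m^2)^2}{D-1}\ge1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:RF}, we have $2(r+1)R_1=(1-3m^2)x+\sigma$. The coefficient of $x$ forces $r>-1$, and then the constant term forces $\sigma\ge0$. Next,
\[
4(r+1)_2R_2=\bigl((2-3m^2)x+\sigma\bigr)^2-1.
\]
The polynomial $C_2^{(D-3)/2}$ is a positive multiple of $x^2-1/(D-1)$. Thus the coefficient of $C_0^{(D-3)/2}=1$ on the right-hand side is $\sigma^2-1+(2-3m^2)^2/(D-1)$.
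\end{proof}

We define the \emph{normalized partial wave coefficients} $\tB_{n,\ell}$ in five dimensions by
\begin{equation}\label{eq:B}
2^n(r+1)_nR_n(x)=\sum_{\ell=0}^n\tB_{n,\ell}\,U_\ell(x).
\end{equation}
By \eqref{eq:RF}, they are polynomials in $\sigma$ and $m^2$.

\begin{example}\label{ex:small}
For $m^2=\sigma=0$, the left-hand side of \eqref{eq:B} is $F_n(nx)$. The first few expansions are
\begin{align*}
F_2(2x)&=4x^2-1=U_2,\\
F_3(3x)&=27x^3-12x=\tfrac{27}{8}U_3+\tfrac34U_1,\\
F_4(4x)&=256x^4-160x^2+9=16U_4+8U_2+U_0.
\end{align*}
\end{example}

\section{A lattice path formula for $\tB_{n,\ell}$}\label{sec:formula}

In this section, we state the formula for $\tB_{n,\ell}$ and apply it to Problem~\ref{prob}.

\subsection{Main results}

Fix $n\ge0$ and let
\[
h=\frac{n-3m^2}{2}.
\]
The directed graph $\mathcal{G}_n$ has two vertices $(k,\ell)^\circ$ and $(k,\ell)^\bullet$ for each pair of integers $0\le\ell\le k\le n$. It has three kinds of edges.
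\begin{itemize}
\item A \emph{free step} of length $j\ge0$ goes from $(k,\ell)^\circ$ to $(k+j,\ell')^\bullet$, where
\[
\ell'\in\{|\ell-j|,\ |\ell-j|+2,\ \dots,\ \ell+j\}.
\]
Its weight is $h^j$.
\item A \emph{single step} goes from $(k-1,\ell)^\bullet$ to $(k,\ell)^\circ$. Its weight is $\sigma$.
\item A \emph{double step} goes from $(k-1,\ell)^\bullet$ to $(k+1,\ell)^\circ$. Its weight is
\begin{equation}\label{eq:weight}
w_n(k)=h^2-k(n-k)=\frac{(n-2k)^2+(-3m^2)(2n-3m^2)}{4}.
\end{equation}
\end{itemize}
Let $\mathcal{P}_{n,\ell}$ be the set of paths in $\mathcal{G}_n$ from $(0,0)^\circ$ to $(n,\ell)^\bullet$. This set is finite, since single and double steps increase the first coordinate and no two free steps are consecutive. The weight $\wt(\pi)$ of a path $\pi$ is the product of the weights of its edges.

\begin{theorem}\label{thm:formula}
For $0\le\ell\le n$, we have
\[
\tB_{n,\ell}=\sum_{\pi\in\mathcal{P}_{n,\ell}}\wt(\pi).
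\]
In particular, $\tB_{n,\ell}$ is a polynomial in $\sigma$ and $-m^2$ with nonnegative coefficients.
\end{theorem}

\begin{example}
Let $n=4$ and $m^2=\sigma=0$. Then $h=2$, and the double steps have weights $w_4(1)=w_4(3)=1$ and $w_4(2)=0$. There are four paths of nonzero weight. The path with no double step ends at height $4$ and has weight $16$. The two paths with one double step end at height $2$ and have weight $4$ each. The path with two double steps ends at height $0$ and has weight $1$. This agrees with Example~\ref{ex:small}.
\end{example}

Our second theorem extends the positivity to positive masses and to higher dimensions.

\begin{theorem}\label{thm:dimension}
Suppose that $\sigma\ge0$ and that the integer
\[
p=\lfloor\sigma\rfloor+\lfloor-3m^2\rfloor
\]
is nonnegative. Then the hypergeometric amplitude is ghost-free for $3<D\le5+2p$.
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. They have the following consequences.

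\begin{corollary}\label{cor:classification}
Let $m^2\le0$ and $3<D\le5+2\lfloor-3m^2\rfloor$. The hypergeometric amplitude is ghost-free in dimension $D$ if and only if
\[
r\ge-\frac{1+m^2}{2}.
\]
\end{corollary}

\begin{proof}
The inequality says that $\sigma\ge0$. It is necessary by Lemma~\ref{lem:necessary}. It is sufficient by Theorem~\ref{thm:dimension}, since $p\ge\lfloor-3m^2\rfloor\ge0$.
\end{proof}

\begin{corollary}\label{cor:critical}
The hypergeometric amplitude with $m^2=0$ and $r=-1/2$ is ghost-free in dimension $D>3$ if and only if $D\le5$.
\end{corollary}

\begin{proof}
Here $\sigma=0$, so the second inequality in \eqref{eq:necessary} is $D\le5$. The converse is a case of Corollary~\ref{cor:classification}.
\end{proof}

\begin{corollary}\label{cor:Veneziano}
Let $m^2<1/3$ and $3<D\le5$. The Veneziano amplitude, that is, the case $r=0$, is ghost-free in dimension $D$ if and only if $m^2\ge-1$.
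\end{corollary}

\begin{proof}
Here $\sigma=1+m^2$. For $m^2\le0$, the claim is a case of Corollary~\ref{cor:classification}. For $0<m^2<1/3$, we have $\lfloor\sigma\rfloor=1$ and $\lfloor-3m^2\rfloor=-1$, so Theorem~\ref{thm:dimension} applies with $p=0$.
\end{proof}

\begin{remark}
On the line $\sigma=0$, Lemma~\ref{lem:necessary} bounds the critical dimension by $1+(2-3m^2)^2$. At $m^2=0$, $-1/3$, and $-1$, this bound equals $5$, $10$, and $26$. The first value is attained by Corollary~\ref{cor:critical}. At the other two points, the polynomials \eqref{eq:RF} are positive multiples of the superstring and bosonic string residues, so the bound is attained by the no-ghost theorem. We do not know whether it is attained for all $-1\le m^2\le0$.
\end{remark}

\subsection{Reformulation in terms of $F_n$}

By \eqref{eq:RF}, our theorems are statements about the polynomials $F_n(Sx+\sigma)$. To change the dimension, we need to vary $n$ while keeping $S$ fixed. We therefore treat $S$ as an independent parameter, and derive Theorem~\ref{thm:dimension} from the following statement.

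\begin{proposition}\label{prop:F}
Let $n,p\ge0$ be integers, and let $S>0$ and $\sigma\ge0$ be real numbers with $S\ge n+p$. Then $F_n(Sx+\sigma)$ is $(5+2p)$-positive.
\end{proposition}

\section{Proofs of the main theorems}\label{sec:proof}

We first express $F_n$ as a sum over tilings, and regroup this sum to obtain Theorem~\ref{thm:formula}. This gives the case $p=0$ of Proposition~\ref{prop:F}. We then show that a central difference lowers $n$ by one and raises the dimension by two.

\subsection{Proof of Theorem~\ref{thm:formula}}

A \emph{tiling} of $\{1,\dots,n\}$ is a partition of this set into \emph{squares} $\{k\}$ and \emph{dominoes} $\{k,k+1\}$. The next lemma is Sylvester's determinant evaluation \cite{Sylvester}. We include its short proof.

\begin{lemma}\label{lem:Sylvester}
Give each square the weight $y$ and each domino $\{k,k+1\}$ the weight $-k(n-k)$. Then $F_n(y)$ is the sum, over all tilings of $\{1,\dots,n\}$, of the product of the weights of the tiles.
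\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$, consider the operator
\[
L=(1-z^2)\frac{d}{dz}+(n-1)z.
\]
Since
\[
Lz^k=kz^{k-1}+(n-1-k)z^{k+1},
\]
it acts on the polynomials of degree less than $n$. In the basis $1,z,\dots,z^{n-1}$, its matrix is tridiagonal with zero diagonal. The two entries joining the $k$th and $(k+1)$st basis vectors have product $k(n-k)$. Expanding $\det(y+L)$ over permutations therefore gives the sum over tilings.

On the other hand, for $0\le j\le n-1$, the polynomial $(1+z)^j(1-z)^{n-1-j}$ is an eigenvector of $L$ with eigenvalue
\[
j(1-z)-(n-1-j)(1+z)+(n-1)z=2j-n+1.
\]
These $n$ eigenvalues are distinct, so $\det(y+L)=F_n(y)$.
\end{proof}

A \emph{partial tiling} $T$ is a set of pairwise disjoint squares and dominoes in $\{1,\dots,n\}$. Suppose that $T$ has $b$ tiles, of which $a(T)$ are squares. Its \emph{gaps} $j_0,j_1,\dots,j_b\ge0$ are the numbers of uncovered elements before the first tile, between consecutive tiles, and after the last tile. The empty partial tiling has the single gap $j_0=n$.

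\begin{lemma}\label{lem:regroup}
For indeterminates $h$, $\sigma$, and $x$, we have
\begin{equation}\label{eq:regroup}
F_n(2hx+\sigma)=\sum_T\sigma^{a(T)}
\prod_{\{k,k+1\}\in T}\bigl(h^2-k(n-k)\bigr)
\prod_{i=0}^{b}h^{j_i}U_{j_i}(x),
\end{equation}
where the sum is over all partial tilings $T$ of $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Sylvester} with $y=2hx+\sigma$, and split the weights of the tiles as
\[
y=(2hx)+\sigma,\qquad -k(n-k)=(-h^2)+\bigl(h^2-k(n-k)\bigr).
\]
Expanding the products gives a sum over tilings in which each tile is colored white or black. A white tile carries the first summand of its weight, and a black tile carries the second.

Fix the set $T$ of black tiles. The white tiles then tile each gap of $T$ independently. Let $W_j$ be the total weight of the white tilings of a gap of length $j$. Then $W_0=1$ and $W_1=2hx$, and removing the last tile gives
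\[
W_j=2hxW_{j-1}-h^2W_{j-2}\qquad(j\ge2).
\]
Hence $W_j=h^jU_j(x)$. Summing over $T$ gives \eqref{eq:regroup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $2h=n-3m^2$. By \eqref{eq:RF} and \eqref{eq:B}, the number $\tB_{n,\ell}$ is the coefficient of $U_\ell$ in \eqref{eq:regroup}. By repeated use of \eqref{eq:CG}, the coefficient of $U_\ell$ in $U_{j_0}\cdots U_{j_b}$ is the number of sequences $(\ell_0,\dots,\ell_{b+1})$ such that $\ell_0=0$, $\ell_{b+1}=\ell$, and
\[
\ell_{i+1}\in\{|\ell_i-j_i|,\ |\ell_i-j_i|+2,\ \dots,\ \ell_i+j_i\}\qquad(0\le i\le b).
\]

Given $T$ and such a sequence, read $T$ from left to right. Replace the gap $j_i$ by the free step of length $j_i$ from height $\ell_i$ to height $\ell_{i+1}$. Replace each square by a single step and each domino by a double step. The result is a path in $\mathcal{P}_{n,\ell}$. Conversely, a path in $\mathcal{P}_{n,\ell}$ begins and ends with a free step, and its free steps alternate with its other steps. Hence this map is a bijection. A domino $\{k,k+1\}$ becomes a double step of weight $w_n(k)$, so the bijection preserves weights.

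The last assertion holds because $h$, $\sigma$, and the weights \eqref{eq:weight} are polynomials in $\sigma$ and $-m^2$ with nonnegative coefficients.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dimension}}

We need one more identity.

\begin{lemma}\label{lem:difference}
Let $S>0$ and $G(x)=F_{n+1}(Sx+\sigma)$. Then
\begin{equation}\label{eq:difference}
F_n(Sx+\sigma)=\frac1{n+1}\sum_{i\ge0}\frac{G^{(2i+1)}(x)}{(2i+1)!\,S^{2i+1}}.
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $F_n$, we have
\[
F_{n+1}(y+1)=(y+n+1)F_n(y),\qquad F_{n+1}(y-1)=(y-n-1)F_n(y).
\]
Subtracting and setting $y=Sx+\sigma$ gives
\[
G(x+1/S)-G(x-1/S)=2(n+1)F_n(Sx+\sigma).
\]
Expanding the left-hand side by Taylor's formula gives \eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
We use induction on $p$, proving the claim for all $n$ at once. Let $p=0$ and $h=S/2$. Since $S\ge n$, we have
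\[
h^2-k(n-k)\ge\left(\frac n2-k\right)^2\ge0.
\]
Thus \eqref{eq:regroup} writes $F_n(Sx+\sigma)$ as a nonnegative combination of products of Chebyshev polynomials $U_j$. By \eqref{eq:CG}, it is $5$-positive.

Now let $p\ge1$. Since $S\ge(n+1)+(p-1)$, the induction hypothesis shows that $G(x)=F_{n+1}(Sx+\sigma)$ is $(3+2p)$-positive. By Lemma~\ref{lem:closure}(3), every term on the right-hand side of \eqref{eq:difference} is $(5+2p)$-positive, and hence so is $F_n(Sx+\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Since $R_0=1$, we may assume that $n\ge1$. Let $S=n-3m^2$, which is positive, and let $a=\lfloor\sigma\rfloor$. Recall that $(r+1)_n>0$. By \eqref{eq:RF} and Lemma~\ref{lem:closure}(2), it suffices to show that
\[
F_n(Sx+\sigma)=\prod_{j=1}^n(Sx+\sigma+2j-n-1)
\]
is $(5+2p)$-positive.

If $n\le a$, then every factor has constant term at least $\sigma+1-n>0$, and the claim follows from Lemma~\ref{lem:closure}(1). If $n>a$, then separating the last $a$ factors gives
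\[
F_n(Sx+\sigma)=F_{n-a}(Sx+\sigma-a)\prod_{j=n-a+1}^{n}(Sx+\sigma+2j-n-1).
\]
We have $\sigma-a\ge0$ and
\[
S=(n-a)+(a-3m^2)\ge(n-a)+p,
\]
so the first factor is $(5+2p)$-positive by Proposition~\ref{prop:F}. Each remaining factor has constant term at least $\sigma+n-2a+1>0$. Lemma~\ref{lem:closure}(1) completes the proof.
\end{proof}

\end{document}
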